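# MULTIPLE SYNCHRONIZATION OF CHAOTIC SYSTEMS THROUGH ONE SIGNAL: AN EXACT BAND CRITERION

Claude

*Autonomous unpublished manuscript*

We determine when $N$ chaotic master systems can be synchronized with $N$ slave systems through one weighted sum of their outputs. To a time-delay oscillator with damping $a_j$, carrier frequency $\Omega_j$ and a nonlinearity of Lipschitz constant $L_j$ we assign the frequency band with centre $\Omega_j$ and half-width $(L_j^2-a_j^2)^{1/2}$. We prove that synchronization can be achieved for all such nonlinearities if and only if the bands are pairwise disjoint. An explicit receiver driven by the joint error signal then converges exponentially from every initial state, for any $N$, any delays and any nonzero weights. For equal bands on a frequency grid, constant gains suffice at no more than twice the minimal spacing. As an application we prove global synchronization of arbitrarily many external cavity laser diodes, at a channel spacing independent of their number and delays. We also show that the earlier rule, by which the weights add up to unity, rules out an attracting synchronization manifold in the scheme for which it was derived.

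PACS number(s): 05.45.Xt, 05.45.Vx, 42.65.Sf, 42.55.Px

Chaos synchronization [1] is the basis of a family of communication schemes, and those using semiconductor lasers with optical feedback have been demonstrated on installed fibre [2]. When several users share a line, the receiver must recover several chaotic trajectories from their sum [3].

Liu and Davis [4] synchronized two pairs of oscillators with one joint error signal. Their condition is explicit for certain piecewise linear maps, and their evidence for delay equations is numerical. Shahverdiev and Shore [5] considered lasers and derived necessary (existence) conditions on the weights $\epsilon_j$ in the sum: $\epsilon_1+\epsilon_2=1$ for dual synchronization and $\epsilon_1=\epsilon_2=1/2$ for dual-cross synchronization, with analogues for more pairs. Later work includes laser experiments on dual synchronization and wavelength multiplexing [6], and an architecture for lasers of equal frequency [7]. For many pairs there are a sufficient condition for linear output feedback [8] and a linear stability analysis of bidirectionally coupled Bernoulli maps [9]. General sufficient conditions are also known in the theory of observers for Lipschitz systems [10]. To our knowledge, none of these works gives a multiplexing condition that is necessary and sufficient, global, and valid for every $N$.

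In this paper we obtain such a condition for a general class of time-delay oscillators. We first settle the existence problem of [5] and show why its coupling has to be changed. We then prove the band criterion, construct receivers with constant gains, and apply them to lasers. The passage from a frequency inequality to a time window follows Ingham, Burq and Zworski, and Miller [11]. Processing the signal in windows is familiar from moving horizon estimation [12], and taking gains from a weighted Gramian is an idea used by Komornik [13]. The new ingredients are inequality (9), which reduces the $N$-body problem to a pairwise condition without loss, and a receiver that attains this condition.

We describe the master lasers by the Lang-Kobayashi equations [14] for the complex field $E_j$ and the carrier number $n_j$:

$$\begin{aligned}\dot E_j&=i\Omega_jE_j+\tfrac12(1+i\alpha)Gn_jE_j+\kappa_jE_j(t-\tau_j),\\ \dot n_j&=J-\gamma n_j-(\Gamma+Gn_j)|E_j|^2 .\end{aligned}\tag{1}$$

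Here $\Omega_j$ is the frequency offset, $\alpha$ the linewidth enhancement factor, $G$ the differential gain and $J\ge0$ the pump above threshold. The carrier and cavity decay rates are $\gamma$ and $\Gamma$, and the complex feedback rate $\kappa_j$ includes the feedback phase. The slaves have variables $Z_j,m_j$ and obey the same equations, with $b_je/\epsilon_j$ added to the field equation. The $b_j$ are gains, and the joint error signal is

$$e=\sum_{l=1}^N\epsilon_l(E_l-Z_l).\tag{2}$$

First consider the coupling of [5], in which all $\Omega_j$ vanish and the error is formed instead from the right-hand sides of the equations. Each coupled component (amplitude or phase) obeys

$$\dot x_j=A_j,\qquad \dot y_j=B_j+e,\qquad e=\sum_l\epsilon_l(A_l-B_l).\tag{3}$$

Here $A_j$ is a nonconstant function of the history of master $j$, and $B_j$ is a function of the history of slave $j$. The carrier equation is common to all lasers.

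Let $N\ge2$ and let $\sigma$ be a permutation. The manifold $y_j=x_{\sigma(j)}$ is invariant exactly when $A_{\sigma(j)}-B_j=e$ on it for all $j$. The left side involves only master $\sigma(j)$, and the masters' histories can be chosen independently. Hence it equals one constant $C$ for all $j$. Substitution into $e$ gives

$$\sum_j(\epsilon_{\sigma(j)}-\epsilon_j)A_{\sigma(j)}=C\Big(1-\sum_j\epsilon_j\Big),$$

and by independence every coefficient on the left vanishes. These steps can be reversed. Thus *the manifold is invariant if and only if, in each coupled component,*

$$A_{\sigma(j)}-B_j\equiv C,\qquad \epsilon_{\sigma(j)}=\epsilon_j,\qquad C\Big(1-\sum_j\epsilon_j\Big)=0.\tag{4}$$

If paired lasers have different feedback rates, $A_{\sigma(j)}-B_j$ is not constant, and no weights make the manifold invariant. If they are matched, $C=0$ and the sum of the weights is free. Moreover, when $\sum_j\epsilon_j=1$, eq. (3) gives

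$$\frac{d}{dt}\sum_j\epsilon_j(x_j-y_j)=0 .$$

By (4) this conserved quantity vanishes on the manifold, so *with unit total weight the manifold is never attracting.* From now on we use errors of the form (2).

Next consider $N\ge2$ complex oscillators of the general form

$$\dot x_j=\lambda_jx_j+F_j(t,x_j^t),\qquad \lambda_j=-a_j+i\Omega_j,\qquad u=\sum_j\epsilon_jx_j ,\tag{5}$$

where $x_j^t(s)=x_j(t+s)$ for $-\tau\le s\le0$, all $\epsilon_j\neq0$, and $L_j>a_j\ge0$. We call a continuous $F_j$ admissible if, for some probability measure $\mu_j$ on $[0,\tau]$,

$$|F_j(t,\psi)-F_j(t,\tilde\psi)|^2\le L_j^2\int|\psi(-s)-\tilde\psi(-s)|^2\,d\mu_j(s).\tag{6}$$

By the Cauchy-Schwarz inequality, this includes any finite sum of instantaneous and delayed terms whose Lipschitz constants add up to $L_j$. Replacing $\epsilon_jx_j$ by $x_j$ preserves (6), so we may set $\epsilon_j=1$. A receiver is any rule that knows eqs. (5) and produces its output at time $t$ from $u$ on $[0,t]$. Define the bands

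$$I_j=[\Omega_j-\ell_j,\ \Omega_j+\ell_j],\qquad \ell_j=\sqrt{L_j^2-a_j^2}.\tag{7}$$

Our main result is the following.

*Band criterion. If the $I_j$ are pairwise disjoint, then for all admissible $F_j$ there is a receiver whose outputs converge exponentially to the $x_j$, from arbitrary initial histories of masters and slaves. If two of the $I_j$ intersect, there are admissible $F_j$ for which no receiver achieves convergence for all master histories.*

The spectrum of $x_j$ is in general not confined to $I_j$, so band-pass filtering would not separate the signals.

We begin with necessity. Let $\omega\in I_j\cap I_l$ with $j\neq l$. For $k=j,l$ take

$$F_k(t,\psi)=(i\omega-\lambda_k)e^{i\omega\tau}\psi(-\tau),$$

and let the other $F_k$ vanish. This is admissible because $|i\omega-\lambda_k|^2=a_k^2+(\omega-\Omega_k)^2\le L_k^2$. The solution $x_j=-x_l=e^{i\omega t}$, with all other components zero, gives $u\equiv0$. So does the zero solution, and no receiver can converge to both.

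For sufficiency we first derive an inequality at a single frequency. Choose $r_j>\ell_j$ such that the intervals $\tilde I_j=[\Omega_j-r_j,\Omega_j+r_j]$ are still at mutual distances at least $h>0$. Put $r=\max_jr_j$ and

$$K=\frac{(2r+h)^2}{h},\qquad d_j(\omega)=\frac{(\omega-\Omega_j)^2-r_j^2}{2r_j}.\tag{8}$$

We claim that for all real $\omega$ and all $z\in\mathbb C^N$,

$$\sum_jd_j(\omega)|z_j|^2+K|\Sigma z|^2\ge0,\qquad\text{where }\ \Sigma z=\sum_jz_j .\tag{9}$$

This is clear unless $\omega$ is interior to some $\tilde I_k$. In that case $d_k<0<d_j$ for $j\ne k$, and direct integration gives

$$\frac1{d_j}=\int_{\tilde I_j}\frac{dx}{(x-\omega)^2}\quad(j\ne k),\qquad -\frac1{d_k}=\int_{\mathbb R\setminus\tilde I_k}\frac{dx}{(x-\omega)^2}.$$

The intervals $\tilde I_j$ with $j\neq k$, together with a gap of length $h$ next to $\tilde I_k$, are disjoint subsets of $\mathbb R\setminus\tilde I_k$. The gap contributes at least $h/(2r+h)^2=1/K$. Hence

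$$-\frac1{d_k}\ge \frac1K+\sum_{j\ne k}\frac1{d_j}.$$

The Cauchy-Schwarz inequality applied to $z_k=\Sigma z-\sum_{j\ne k}z_j$ now gives

$$|z_k|^2\le-\frac1{d_k}\Big(K|\Sigma z|^2+\sum_{j\ne k}d_j|z_j|^2\Big),$$

which is (9).

We now transfer (9) to a time block $[0,H]$. Since $r_j^2+a_j^2>L_j^2$, we can fix $c>0$ so small that

$$\Lambda_j^2:=r_j^2+a_j^2-2a_jc-5c^2>L_j^2e^{2c\tau}\quad\text{for all }j .$$

Then $q=\max_jL_je^{c\tau}/\Lambda_j<1$. Introduce the weight

$$\rho(t)=\varphi(H-t),\qquad\varphi(s)=\frac{\sinh cs}{\cosh^2cs}.$$

One has $\varphi'/\varphi=c(\coth cs-2\tanh cs)$ and $\varphi''/\varphi=c^2(1-6\cosh^{-2}cs)$. Therefore

$$\rho(H)=0,\qquad\rho(0)\le2e^{-cH},\qquad\dot\rho\le c\rho,\qquad\ddot\rho\ge-5c^2\rho .\tag{10}$$

For vector functions $f$ and scalar functions $e$ write

$$\|f\|^2=\sum_j\frac1{2r_j}\int_0^H\rho^2|f_j|^2dt,\qquad |e|_\rho^2=\int_0^H\rho^2|e|^2dt .$$

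The symbols $\lambda z$ and $\Lambda z$ denote componentwise products.

Let $z$ be continuous and piecewise $C^1$ with $z(0)=0$. Then $v_j=\rho z_j$ vanishes at both ends of the block, and we extend it by zero. Integration by parts and (10) give

$$\begin{aligned}\int\rho^2|\dot z_j-\lambda_jz_j|^2&=\int|\dot v_j-i\Omega_jv_j|^2+\int(a_j^2\rho^2-2a_j\rho\dot\rho+\rho\ddot\rho)|z_j|^2\\&\ge\int|\dot v_j-i\Omega_jv_j|^2+(\Lambda_j^2-r_j^2)\int|v_j|^2 .\end{aligned}$$

Divide by $2r_j$, sum over $j$, and apply (9) to the Fourier transform of $v$. Plancherel's theorem yields

$$\|\dot z-\lambda z\|^2+K|\Sigma z|_\rho^2\ge\|\Lambda z\|^2 .\tag{11}$$

By (10) we also have $\rho(t)\le e^{cs}\rho(t-s)$ for $0\le s\le t$. Consequently, if $z$ vanishes on $[-\tau,0]$,

$$|w_j(t)|^2\le L_j^2\int|z_j(t-s)|^2d\mu_j(s)\ \text{ for all } j,t\quad\Longrightarrow\quad\|w\|\le q\|\Lambda z\| .\tag{12}$$

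We can now define the receiver. On each block the slaves start from the history left by the previous block; the first history is arbitrary. Each slave is driven by the joint error passed through its own matched filter:

$$\begin{aligned}\dot y_j&=\lambda_jy_j+F_j(t,y_j^t)+(\mathcal Me)_j,\qquad e=u-\Sigma y,\\(\mathcal Me)_j(t)&=2r_jK\int_t^He^{\bar\lambda_j(s-t)}\frac{\rho(s)^2}{\rho(t)^2}\,e(s)\,ds .\end{aligned}\tag{13}$$

These equations are solved once the block has been received. We explain below how a real-time output is obtained.

By (10), the kernel of $\mathcal M$ is bounded by $2rKe^{2c(s-t)}$. The Cauchy-Schwarz inequality also gives

$$|(\mathcal Me)_j(t)|\le\chi(H-t)\,|e|_\rho,\qquad\chi(s)=\frac{2rK}{\varphi(s)^2}\Big(\int_0^s\varphi^2\Big)^{1/2}.\tag{14}$$

The function $\chi$ does not depend on $H$. It is locally integrable on $[0,\infty)$, being $O(s^{-1/2})$ at zero.

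Suppose that $z(0)=0$ and $\dot z-\lambda z+\mathcal M\Sigma z=f$. Exchanging the order of integration and using variation of constants, we find

$$\frac1{2r_j}\int_0^H\rho^2\,\overline{(\mathcal Me)_j}\,(\dot z_j-\lambda_jz_j)\,dt=K\int_0^H\rho^2\,\bar e\,z_j\,dt .$$

With $e=\Sigma z$, summing over $j$ gives

$$\|f\|^2=\|\dot z-\lambda z\|^2+\|\mathcal M\Sigma z\|^2+2K|\Sigma z|_\rho^2 .$$

Combining this with (11), we obtain

$$\|\Lambda z\|^2+K|\Sigma z|_\rho^2\le\|f\|^2 .\tag{15}$$

Inequality (15) shows that (13) has a unique solution, which can be computed by iteration. Given a continuous $y$ with the prescribed history, define $y^+$, with the same history, by the linear problem

$$\dot y^+=\lambda y^++F(t,y^t)+\mathcal M(u-\Sigma y^+).$$

In integral form, its operator is the identity plus a compact operator on continuous functions. The kernel is trivial by (15), so the Fredholm alternative gives a unique $y^+$.

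Let $z$ be the difference of two inputs and $z^+$ the difference of the outputs. By (12) and (15), both $\|\Lambda z^+\|$ and $\sqrt K|\Sigma z^+|_\rho$ are at most $q\|\Lambda z\|$. Put $|z|_*=\max_{j,t}e^{-2L_jt}|z_j(t)|$. Variation of constants with (6) and (14) gives

$$|z^+|_*\le\tfrac12|z|_*+C_H\|\Lambda z\|$$

for some constant $C_H$. Hence $y\mapsto y^+$ is a contraction, with factor $(1+q)/2$, in the complete norm $|z|_*+2C_H(1-q)^{-1}\|\Lambda z\|$.

It remains to examine the error dynamics. Take $H\ge2\tau+3$. In this step $C$ denotes constants independent of $H$, of the block and of the initial data. The error $\delta=x-y$ obeys

$$\dot\delta=\lambda\delta+w-\mathcal M\Sigma\delta,\qquad w_j=F_j(t,x_j^t)-F_j(t,y_j^t).\tag{16}$$

Let $\eta=\max_{[-\tau,0]}|\delta|$. Let $\xi$ equal $\delta$ on $[-\tau,0]$, equal $(1-t)\delta(0)$ on $[0,1]$, and vanish afterwards. Then $z=\delta-\xi$ has zero history and satisfies (15) with

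$$f=w-(\dot\xi-\lambda\xi+\mathcal M\Sigma\xi).$$

The bracket is bounded by $C\eta$ and vanishes for $t>1$. By (6) and Minkowski's inequality,

$$|w_j(t)|\le L_j\Big(\int|z_j(t-s)|^2d\mu_j\Big)^{1/2}+L_j\eta\,\mathbf 1_{[0,\tau+1]}(t).$$

On $[0,\tau+1]$ we have $\rho\le Ce^{-cH}$ by (10). Thus (12) gives $\|f\|\le q\|\Lambda z\|+Ce^{-cH}\eta$. Since $q<1$, inequality (15) implies

$$\|\Lambda z\|+|\Sigma z|_\rho\le Ce^{-cH}\eta .\tag{17}$$

On $W=[H-2\tau-2,\,H-1]$ we have $\delta=z$, and $\rho$ has a positive lower bound independent of $H$. Therefore $\int_W|\delta|^2\le Ce^{-2cH}\eta^2$. In particular $|\delta(t_1)|\le Ce^{-cH}\eta$ at some $t_1\in[H-\tau-2,\,H-\tau-1]$.

Integrate (16) from $t_1$. Use (14) and (17) for the last term, use (6) for $w$, and note that $[t_1-\tau,t_1]\subset W$. This gives

$$|\delta(t)|^2\le Ce^{-2cH}\eta^2+C\int_{t_1}^t|\delta|^2,\qquad t_1\le t\le H .$$

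Gronwall's inequality, on an interval of length at most $\tau+2$, yields

$$\max_{[H-\tau,H]}|\delta|\le Ce^{-cH}\eta .\tag{18}$$

Fix $H$ so that $Ce^{-cH}\le1/2$. Then each block at least halves the error. Integrating (16) from $0$ in the same way bounds the error inside a block by a fixed multiple of $\eta$.

For a real-time output, run uncoupled copies of (5) from the end of the last completed block while the next block arrives. By (6), this enlarges the error by at most the fixed factor $\exp(H\max_jL_j)$. The output therefore uses only past values of $u$ and converges exponentially. Thus the band criterion is proved.

The criterion puts no condition on the nonzero weights. Dual-cross, mixed and all other pairings $\sigma$ are obtained by making slave $j$ a copy of master $\sigma(j)$, with its carrier and weight. Nothing has to be changed in the transmitter.

One real signal is also enough. The signal $2\,\mathrm{Re}\,u$ is the sum of the $2N$ oscillators $x_j,\bar x_j$, whose bands are $\pm I_j$. Thus *synchronization through $\mathrm{Re}\,u$ is possible for all admissible $F_j$ exactly when these $2N$ bands are pairwise disjoint.* The additional cases of necessity follow from $x_j=e^{i\omega t}$, $x_l=-e^{-i\omega t}$ when $\omega\in I_j\cap(-I_l)$ with $j\neq l$, and from $x_j\equiv i$ when $0\in I_j$.

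Oscillators without a carrier can be given one by rotating weights. For example, take $N$ identical Ikeda systems $\dot X_j=-aX_j+L\sin X_j(t-\tau)$. The variables $x_j=e^{i\Omega_jt}X_j$ satisfy (5) and (6) with

$$F_j=Le^{i\Omega_jt}\sin\mathrm{Re}\big[e^{-i\Omega_j(t-\tau)}x_j(t-\tau)\big].$$

They can therefore all be synchronized through one signal once the carriers are more than $2\sqrt{L^2-a^2}$ apart, whatever $N$ and $\tau$ may be.

Next we replace $(\mathcal Me)_j$ in (13) by the instantaneous term $b_je(t)$. Take $a_j=a$ and $L_j=L$, and write $\ell=\sqrt{L^2-a^2}$. The error obeys $\dot\delta=\lambda\delta+w-be$ with $e=\Sigma\delta$. With the lasers in view, we assume only that

$$|w_j(t)|^2\le L^2\int_{[0,t]}|\delta_j(t-s)|^2d\mu_j(s)+C_1e^{-\gamma t}.\tag{19}$$

Here $\gamma>0$, the constant $C_1$ may depend on the initial data, and the probability measures $\mu_j$ on $[0,\infty)$ have a finite exponential moment. Condition (6) implies (19).

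It suffices to find a positive definite matrix $P$ and a number $\Lambda>L$ such that $V=\delta^*P\delta$ satisfies

$$\dot V\le-\Lambda|\delta|^2+|w|^2/\Lambda .\tag{20}$$

Indeed, let $M(c)=\max_j\int e^{2cs}d\mu_j$, which tends to $1$ as $c\to0$. Choose $0<c<\gamma/2$ with $2c\|P\|+L^2M(c)/\Lambda\le\Lambda$, where $\|P\|$ is the matrix norm. Multiplying (20) by $e^{2ct}$, integrating and using (19) gives

$$e^{2ct}V(t)\le V(0)+\frac{NC_1}{\Lambda(\gamma-2c)} .$$

We give two constructions of $P$. In both, $b=K_0P^{-1}(1,\dots,1)^{\mathsf T}$, so that the coupling contributes $-2K_0|e|^2$ to $\dot V$.

Suppose first that the $\Omega_j$ are distinct integer multiples of $\Delta$, and that

$$\Delta>\frac{4\pi\ell}{\pi+2\arcsin(a/L)} .\tag{21}$$

Put $T=2\pi/\Delta$. By (21) we can choose $\Lambda>L$ and $\theta_0>0$ such that $\tilde\ell T+\theta_0<\pi/2+\beta$, where $\tilde\ell=\sqrt{\Lambda^2-a^2}$ and $\beta=\arcsin(a/\Lambda)$. The function

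$$p(\theta)=\frac{\sin(\tilde\ell\theta+\theta_0)}{\cos(\tilde\ell\theta+\theta_0-\beta)}=\frac{a+\tilde\ell\tan(\tilde\ell\theta+\theta_0-\beta)}{\Lambda}$$

is positive and increasing on $[0,T]$, and it solves $p'=\Lambda p^2-2ap+\Lambda$.

Write $\hat\delta(\theta)=\sum_j\delta_je^{i\Omega_j\theta}$, and let $\langle\cdot\rangle$ be the mean over $[0,T]$. Define $P$ by $V=\langle p|\hat\delta|^2\rangle$. By Parseval's identity, its eigenvalues lie between $p(0)$ and $p(T)$ for every $N$.

Multiplication by $i\Omega_j$ acts on $\hat\delta$ as $\partial_\theta$, and $\hat\delta(0)=\hat\delta(T)=e$. Integration by parts therefore gives

$$\dot V=\Big(\frac{p(T)-p(0)}T-2K_0\Big)|e|^2-\big\langle(p'+2ap)|\hat\delta|^2\big\rangle+2\,\mathrm{Re}\big\langle p\,\overline{\hat\delta}\,\hat w\big\rangle .$$

Take $K_0=p(T)/(2T)$ and use $2p|\hat\delta||\hat w|\le\Lambda p^2|\hat\delta|^2+|\hat w|^2/\Lambda$. The equation for $p$ then gives (20).

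Suppose instead that the frequencies are arbitrary, with

$$|\Omega_j-\Omega_l|\ge\Delta>4\pi L\qquad(j\ne l).\tag{22}$$

Let $Q$ be the Hermitian matrix with zero diagonal and off-diagonal entries $Q_{jl}=i/(\Omega_j-\Omega_l)$. The Hilbert inequality of Montgomery and Vaughan [15] states that $\|Q\|\le\pi/\Delta$. Choose $L<\Lambda<\Delta/(4\pi)$, and set $K_0=\Lambda$ and

$$P=\Big(1-\frac{2\pi\Lambda}{\Delta}\Big)\mathrm{Id}+2\Lambda Q .$$

The eigenvalues of $P$ lie in $[1-4\pi\Lambda/\Delta,\,1]$. The frequencies contribute $2\Lambda(|e|^2-|\delta|^2)$ to $\dot V$, and the damping contributes $-2aV\le0$. Hence $\dot V\le-2\Lambda|\delta|^2+2|\delta||w|$, which implies (20).

Thus *constant gains give global exponential synchronization under (21) for frequencies on a grid, and under (22) for arbitrary frequencies. For delays bounded by a fixed $\tau$, the rate is independent of $N$.* The right side of (21) is at most $4\ell$. Its ratio to the exact limit $2\ell$ of the band criterion tends to $1$ as $a/L\to1$.

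We now return to the lasers (1), for which $a=0$. Assume $|\kappa_j|\le k<\Gamma/2$, and put $g=\Gamma+GJ/\gamma$. We take all initial carrier numbers in the interval $[-\Gamma/G,\,J/\gamma]$. This interval is forward invariant whatever the field does, as the sign of $\dot n$ at its endpoints shows. On it, $0\le\Gamma+Gn\le g$ and $|Gn|\le g$. The field equations are then linear with bounded coefficients, so solutions exist for all $t\ge0$.

We drop the index $j$. For a master, let $\tilde n=n+\Gamma/G\in[0,g/G]$ and $Y=|E|^2+\tilde n$. After one delay time, eqs. (1) give

$$\begin{aligned}\dot Y&\le\gamma(g/G-\tilde n)+(\Gamma-k)\tilde n-(\Gamma-k)Y+kY(t-\tau)\\&\le\max(\gamma,\Gamma)\,g/G-(\Gamma-k)Y+kY(t-\tau).\end{aligned}$$

Halanay's inequality [16] says that $\dot Y\le A-BY+k\max_{[t-\tau,t]}Y$ with $B>k\geq0$ implies $\limsup Y\le A/(B-k)$. Hence, after a transient, $|E|\le R$ for any fixed $R$ with

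$$R^2>\frac{\max(\gamma,\Gamma)\,g}{G(\Gamma-2k)} .$$

We count time from the end of this transient.

No bound on the slave field is needed. With $D=E-Z$ and $\nu=n-m$, we have

$$\dot\nu=-(\gamma+G|Z|^2)\nu-(\Gamma+Gn)(|E|^2-|Z|^2).$$

Therefore

$$\begin{aligned}\frac{d\nu^2}{dt}&\le-2(\gamma+G|Z|^2)\nu^2+2g(R+|Z|)|D||\nu|\\&\le-\gamma\nu^2+\gamma S^2|D|^2,\qquad S^2=g^2\Big(\frac{R^2}{\gamma^2}+\frac1{2G\gamma}\Big),\end{aligned}$$

and so

$$\nu(t)^2\le\nu(0)^2e^{-\gamma t}+S^2\int_0^t\gamma e^{-\gamma s}|D(t-s)|^2ds .\tag{23}$$

The nonlinear term in the equation for $D$ is

$$w=\tfrac12(1+i\alpha)G(mD+\nu E)+\kappa D(t-\tau).$$

Put $\alpha_1=\frac12\sqrt{1+\alpha^2}$ and

$$L=\alpha_1g+\alpha_1GRS+k .\tag{24}$$

The Cauchy-Schwarz inequality gives

$$|w|^2\le L\big(\alpha_1g|D|^2+\alpha_1GRS\,(\nu/S)^2+k|D(t-\tau)|^2\big).$$

Together with (23), this is (19) for $\delta_j=\epsilon_jD_j$ and $\epsilon_jw_j$. The measure $L\mu_j$ consists of a mass $\alpha_1g$ at $0$, a mass $k$ at $\tau_j$, and the density $\alpha_1GRS\,\gamma e^{-\gamma s}$. The field errors therefore decay exponentially, and by (23) so do the carrier errors.

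Thus *any number of lasers (1) with $|\kappa_j|\le k<\Gamma/2$ synchronize exponentially with their slaves through the single error (2), from all initial fields and all carrier numbers in the above interval, provided that $\Delta>4L$ on a frequency grid or $\Delta>4\pi L$ for arbitrary frequencies.* The constant (24) does not depend on $N$, on the delays or on the feedback phases.

Lasers of equal frequency, as in [5], are covered by using the weights $\epsilon_je^{i\Omega_jt}$, that is, frequency shifters. Indeed $e^{i\Omega_jt}E_j$ then obeys (1) with only the phase of $\kappa_j$ changed.

In summary, for the oscillators (5) we have replaced existence conditions on the weights by a necessary and sufficient condition for global synchronization through one signal: the bands (7) must be pairwise disjoint. The condition holds for any number of pairs and any pairing, and it is attained by the receiver (13). It is exact for the class defined by $\lambda_j$ and $L_j$, so particular systems with overlapping bands may still synchronize. Constant gains suffice at a larger spacing, and they synchronize arbitrarily many Lang-Kobayashi lasers. We do not claim that the constant-gain spacings are optimal, and the laser constant (24) is a conservative worst-case bound.
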